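\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Jr}{J_{\rhobar}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\nss}{\mathrm{nss}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
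\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\wh}{wh}

\title{Whittaker functionals and multivariable $(\varphi,\OK^\times)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finite unramified extension of $\Qp$, and let $\pi$ be the mod $p$ representation of $\GL_2(K)$ that a global Galois representation $\rbar$ cuts out in the cohomology of a tower of Shimura curves. Under Taylor--Wiles and genericity hypotheses, Y.~Wang proved that the \'etale $(\varphi,\OK^\times)$-module $D_A(\pi)$ is the one predicted by Breuil--Herzig--Hu--Morra--Schraen. We give a shorter proof. We normalize the pro-$p$ Iwahori invariants of $\pi$ by Whittaker functionals on tame types. In this normalization, each constant needed from the Diamond diagram is, up to sign, the leading term of a single $U_p$-eigenvalue, and no Jacobi sum has to be computed.
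\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p\geq5$, a totally real field $F$ in which $p$ is unramified, and a quaternion algebra $D$ over $F$ which splits at every $p$-adic place and at a single archimedean place. The compact open subgroups $V$ of $(D\otimes_F\mathbb{A}_F^\infty)^\times$ index a tower of smooth projective Shimura curves $X_V$ over $F$. Fix also a place $v\mid p$, and put $K=F_v$ and $f=[K:\Qp]$.

Let $\rbar:\Gal(\overline F/F)\to\GL_2(\FF)$ be a continuous representation over a sufficiently large finite field $\FF$ of characteristic $p$, with local restrictions $\rbar_w$. Our hypotheses are the following.
\begin{enumerate}
\item The restriction of $\rbar$ to $G_{F(\sqrt[p]{1})}$ is absolutely irreducible, and the projective image of $\rbar(G_{F(\sqrt[5]{1})})$ is not isomorphic to $A_5$.
\item If $w\mid p$, then $\rbar_w$ is generic (\cite[Def.~11.7]{BP12}). If $D$ ramifies at a finite place $w$, then $\rbar_w$ is not scalar.
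\item If $D$ or $\rbar$ ramifies at a finite place $w\nmid p$, then $\rbar_w$ has a formally smooth framed deformation ring over $W(\FF)$.
\item Some twist of $\rbar_v$ restricts on inertia to
\[
\pmat{\omega_f^{\sum_{j=0}^{f-1}(r_j+1)p^j}&*\\0&1},\qquad
\max\{12,2f+1\}\leq r_j\leq p-\max\{15,2f+3\},
\]
where $\omega_f$ denotes the fundamental character of level $f$.
\end{enumerate}
The representation of $\GL_2(K)$ that we study is the local factor
\begin{equation}\label{eq:pi}
\pi=\Hom_{U^v}\Big(\overline M^v,\Hom_{\Gal(\overline F/F)}\big(\rbar,\varinjlim_V H^1_{\text{\'et}}(X_V\times_F\overline F,\FF)\big)\Big)[\mathfrak m'],
\end{equation}
with $U^v$, $\overline M^v$ and $\mathfrak m'$ as in \cite[\S3.3]{BD14} and \cite[\S6.5]{EGS15}. We suppose that it is nonzero.

Breuil, Herzig, Hu, Morra and Schraen constructed two \'etale $(\varphi,\OK^\times)$-modules over a completed localization $A$ of $\FF[\![\OK]\!]$. The first, $D_A(\pi)$, is built from $\pi$ (\cite{BHHMS2}). The second, $D_A^\otimes(\rbar_v(1))$, is built from the local Galois representation (\cite{BHHMS3}). They conjectured that the two agree (\cite[Conj.~3.1.2]{BHHMS3}). This article gives a new proof of the following theorem of Wang.

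\begin{theorem}[{\cite[Thm.~1.1]{Wang4}}]\label{thm:main}
Under the hypotheses above, $D_A(\pi)$ and $D_A^\otimes(\rbar_v(1))$ are isomorphic as \'etale $(\varphi,\OK^\times)$-modules over $A$.
\end{theorem}

The semisimple case is \cite[Thm.~3.1.3]{BHHMS3}, which rests on the computations of Dotto and Le \cite{DL21}. The case where $\rbar_v$ has only one Serre weight is \cite[Thm.~1.1]{Wang3}, which rests on those of Breuil and Diamond \cite{BD14}. The remaining cases are the subject of \cite{Wang4}, and we know of no other proof of them. See \cite[\S1]{BHH26} for the role of the theorem in the question of whether $\pi$ depends only on $\rbar_v$.

\medskip

By \cite{Wang2} and \cite{Wang3}, the problem is to determine certain constants $\mu_{J,J'}\in\FF^\times$. They relate Iwahori eigenvectors $v_J\in\pi$ indexed by the subsets $J$ of $\ZZ/f\ZZ$. Since each $v_J$ is only defined up to a scalar, \cite{DL21} and \cite{Wang4} form invariant products of these constants along the orbits of a shift operator on subsets. These become long products of Jacobi sums, which are evaluated by Stickelberger's theorem and an extensive case analysis.

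We normalize the vectors instead. Following \cite{BD14}, lift $v_J$ to an Iwahori eigenvector $\wt v$ in characteristic zero, with $U_p$-eigenvalue $p^f/\kappa_J$. When $\rbar_v$ has more than one Serre weight, $\kappa_J$ lies in the maximal ideal. Thus the ``$p$-depletion''
\[
\wt v-\kappa_J\smat{p&0\\0&1}\wt v
\]
is another lift of $v_J$. Unlike $\wt v$, it is detected by the Whittaker functional of the tame type in which it lies. We scale $v_J$ so that the value of this functional has leading term $1$, where leading terms are taken with respect to a Gauss sum. The operators in the definition of $\mu_{J,J'}$ multiply Whittaker functionals by powers of this same Gauss sum, so they do not affect leading terms. The outcome (Theorem \ref{thm:mu}) is
\[
\mu_{J,J'}=\text{the leading term of }-\kappa_J^{-1},
\]
and $\kappa_J$ is a product of $f$ diagonal entries of the matrices of a Kisin module.

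One must check that different types give compatible normalizations on the socle of $\pi$. This reduces to the case of two adjacent Serre weights. There the ratio is governed by the non-split extension between the two weights and by a first-order deformation of $\rbar_v$. It does not depend on the type, and we never need its value.

\medskip

We use no result proved in \cite{Wang4}. Like that paper, we quote the descriptions of the two $(\varphi,\OK^\times)$-modules in \cite{Wang2} and \cite{Wang3}, the one-weight case \cite[Thm.~1.1]{Wang3}, and the deformation rings and patched module of \cite{DL21}. We state them in the normalizations of \cite{Wang4}, and we do not claim to simplify them. The computation of constants in \cite[\S5]{DL21} is not needed, and the split case is obtained together with the others.

Several ingredients have earlier sources. The comparison of all types with a central type is from \cite{DL21}, and Lemma \ref{lem:gauge} is a form of \cite[Prop.~8.1.1]{EGS15}. Proposition \ref{prop:ancestor} replaces \cite[Prop.~3.4]{Wang4}. It takes from there the auxiliary set $J_0$ and the idea of working inside the representation generated by $v_J$. Kirillov models have been used for other integrality questions, for instance in \cite{KdS12}.

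\subsection*{Organization of the article}

Standard facts on weights and types are collected in \S\ref{sec:prelim}. In \S\ref{sec:mu} we recall the constants $\mu_{J,J'}$ and prove the one relation in $\pi$ that we need. Whittaker normalizations are defined in \S\ref{sec:wh}, and the characteristic zero lifts are chosen in \S\ref{sec:kisin}. The constants are computed in \S\ref{sec:constants}, and Theorem \ref{thm:main} is deduced in \S\ref{sec:main}.

\subsection*{Notation}

Put $q=p^f$, $\cJ=\ZZ/f\ZZ$ and $W=W(\FF)$. We regard the residue field $\Fq$ of $K$ as a subfield of $\FF$ through a fixed embedding. Teichm\"uller lifts are written $[\,\cdot\,]$. Let $K_0=\GL_2(\OK)$, let $K_1$ be its first congruence subgroup, let $I\supseteq I_1$ be the upper Iwahori subgroup and its pro-$p$ Sylow subgroup, and let $H$ be the group of diagonal matrices with entries in $[\Fq^\times]$. We set
\[
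t=\pmat{p&0\\0&1},\qquad n(a)=\pmat{1&[a]\\0&1},\qquad Y_j=\sum_{a\in\Fq^\times}a^{-p^j}n(a)\quad(j\in\cJ),
\]
and $\un Y^{\un k}=\prod_jY_j^{k_j}$ for $\un k\in\ZZ_{\geq0}^f$. Let $\alpha$ be the character $\smat{[a]&0\\0&[d]}\mapsto ad^{-1}$ of $H=I/I_1$, and put $\alpha^{\un k}=\alpha^{\sum k_jp^j}$. Then $\un Y^{\un k}$ multiplies $H$-eigencharacters by $\alpha^{\un k}$, and $Y_j^pt=tY_{j+1}$ (\cite[Lemma~3.2.2.1]{BHHMS2}). A superscript $s$ denotes conjugation by $\smat{0&1\\p&0}$.

The symbol $\delta_P\in\{0,1\}$ is the truth value of $P$. For $J\subseteq\cJ$, we write $\un e^J$ for the indicator vector, $J^c$ for the complement, and $J\pm1$ for the translates. Symmetric difference is denoted by $\Delta$, and $\un2=(2,\ldots,2)$.

Let $\rhobar=\rbar_v^\vee$. Theorem \ref{thm:main} is insensitive to twisting (\cite[Lemmas 2.9.7 and 3.1.1]{BHHMS3}), so we may take
\[
\rhobar\cong\pmat{\omega_f^{\sum_j(r_j+1)p^j}\mathrm{un}(\xi)&*\\0&\mathrm{un}(\xi)^{-1}}.
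\]
Here $\omega_f$ is extended to $G_K$ using a $(q-1)$-th root of $-p$, and $\mathrm{un}(\xi)$ is unramified with value $\xi$ at geometric Frobenius. We fix $\beta\in\FF^\times$ with $\beta^f=\xi$.

\section{Preliminaries}\label{sec:prelim}

We label Serre weights by the extension graph of \cite[\S2.4]{BHHMS1}, writing $\sigma_{\un b}=F(\mathfrak t_{(\un r,\un0)}(\un b))$. Only labels $\un b\in\{-2,\ldots,2\}^f$ will occur. Two weights are \emph{adjacent} if their labels differ by $\pm1$ in one coordinate and agree in the others. A \emph{cube} is a product $C=\prod_jC_j\subseteq\{-2,\ldots,2\}^f$ in which each $C_j$ consists of two consecutive integers. We use the following known facts.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Between adjacent weights there is, in each direction, a unique non-split extension of $\GL_2(\Fq)$-representations up to isomorphism. If two distinct weights have a non-split extension as $K_0$-representations, then their labels differ in only one coordinate. See \cite[Cor.~5.6]{BP12} and \cite[Lemma~2.4.6]{BHHMS1}.

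\item\label{T2} For each cube $C$ there is a tame type $\theta_C$ over $W[1/p]$, that is, an irreducible principal series or cuspidal representation of $\GL_2(\Fq)$, whose reduction has constituents $\sigma_{\un b}$ for $\un b\in C$, each once. No $H$-character is repeated in $\theta_C$, except that $[\chi]$ and $[\chi^s]$ occur twice when $\theta_C=\Ind_I^{K_0}[\chi]$. See \cite[Lemma~2.10, Prop.~2.15]{DL21}.

\item\label{T3} For $\un b'\in C$, there is a $W$-lattice $\Theta'\subseteq\theta_C$ with cosocle $\sigma_{\un b'}$, unique up to homothety. Let $\un b\in C$ differ from $\un b'$ exactly in the coordinate $j$. Then the non-split extension with socle $\sigma_{\un b}$ and cosocle $\sigma_{\un b'}$ is a quotient of $\Theta'$. If $\Theta\subseteq\Theta'$ is a lattice with cosocle $\sigma_{\un b}$ and $\Theta\not\subseteq p\Theta'$, then $p\Theta'\subseteq\Theta$. The constituents of $\Theta'/\Theta$ (resp.\ $\Theta/p\Theta'$) are the $\sigma_{\un c}$, $\un c\in C$, with $c_j=b'_j$ (resp.\ $c_j=b_j$). See \cite[Lemma~4.1.1, Thms.~5.1.1 and 5.2.4]{EGS15}.
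\end{enumerate}

There is a subset $\Jr\subseteq\cJ$ such that the set of Serre weights of $\rhobar$ is $W(\rhobar)=\{\sigma_{\un e^L}:L\subseteq\Jr\}$ (\cite[Prop.~A.3]{Bre14}). By \cite{Le19} and \cite[\S13]{BP12}, the $K_0$-representation $\pi^{K_1}$ is multiplicity free, and the $K_0$-socle of $\pi$ is the direct sum of these weights. \textbf{Until \S\ref{sec:main} we assume that $\Jr\neq\emptyset$.} The letters $L,L'$ always denote subsets of $\Jr$. For $J\subseteq\cJ$ we put $J^{\sss}=J\cap\Jr$ and $J^{\nss}=J\setminus\Jr$.

Following \cite[\S2]{Wang2}, we attach to $J\subseteq\cJ$ the weight $\sigma_J=F(\lambda_J)=\sigma_{\un a^J}$, a twist of $\bigotimes_j\mathrm{Sym}^{s^J_j}$. The data are given in the table below, whose last column defines a cube $C(J)$.
\begin{equation}\label{eq:table}
\begin{array}{c|l|c|c|c|c}
\text{row}&\text{condition on }j&\lambda_{J,j}&s^J_j&a^J_j&C(J)_j\\\hline
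1&j\notin J,\ j+1\notin J&(r_j,0)&r_j&0&\{-1,0\}\\
2&j\in J,\ j+1\notin J&(r_j,-1)&r_j+1&1&\{0,1\}\\
3&j\notin J,\ j+1\in J&(p-1,r_j+1)&p-2-r_j&0&\{0,1\}\\
4&j\in J^{\sss},\ j+1\in J&(p-2,r_j+1)&p-3-r_j&1&\{1,2\}\\
5&j\in J^{\nss},\ j+1\in J&(p-1,r_j)&p-1-r_j&-1&\{-1,0\}
\end{array}
\end{equation}
Note that $\sigma_L=\sigma_{\un e^L}$, that $s^J_j\geq12$, and that
\begin{equation}\label{eq:incube}
\un e^{J^{\sss}}\in C(J),\qquad \un e^{(J-1)^{\sss}}\in C(J).
\end{equation}
Let $\chi_J$ be the character of $I$ on $\sigma_J^{I_1}$. It occurs exactly once in $\pi^{I_1}$ (\cite[Lemma~4.1(ii)]{Wang2}). We choose an eigenvector $v_J\neq0$ for it, to be rescaled in \S\ref{sec:constants}. We identify $\sigma_L$ with the subrepresentation $\langle K_0v_L\rangle$ of $\pi$.

\section{A relation between \texorpdfstring{$I_1$}{I1}-invariants}\label{sec:mu}

This section recalls the constants $\mu_{J,J'}$. Its main result, Proposition \ref{prop:ancestor}, shows that their dependence on $J'$ can be read inside $\langle K_0v_{J'}\rangle$.

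For $T\subseteq\cJ\setminus\Jr$, there is a unique $H$-eigenvector $\un Y^{-\un e^T}v_J\in\pi^{K_1}$ which is killed by $Y_j^{1+\delta_{j\in T}}$ for all $j$ and is sent to $v_J$ by $\un Y^{\un e^T}$ (\cite[Prop.~4.2]{Wang2}). In \cite[\S5, (47)]{Wang2}, a constant $\mu_{J,J'}\in\FF^\times$ is attached to each pair with $(J-1)^{\sss}=(J')^{\sss}$. Since $\Jr\neq\emptyset$, these constants have the following two properties.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If $j+1\in J\Delta J'$ for all $j\in(J')^{\nss}$, for instance if $J'\subseteq\Jr$, then
\[
\Big(\prod_{j+1\in J\Delta J'}Y_j^{s^{J'}_j}\prod_{j+1\notin J\Delta J'}Y_j^{p-1}\Big)\,t\,\big(\un Y^{-\un e^{(J\cap J')^{\nss}}}v_J\big)=\mu_{J,J'}v_{J'}.
\]
\item\label{M2} The ratio $\mu_{J,J'}/\mu_{J,(J')^{\sss}}$ depends only on $J'$.
\end{enumerate}

\begin{proposition}\label{prop:ancestor}
Let $J\subseteq\cJ$. There exist $J_0\subseteq\cJ$ with $(J_0-1)^{\sss}=J^{\sss}$, an $H$-eigenvector $y\in\langle K_0v_J\rangle$, and a nonzero $\un k\in\ZZ_{\geq0}^f$ such that
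\[
\un Y^{\un2}y=\mu_{J_0,J}\,v_J,\qquad \un Y^{\un k}y=\mu_{J_0,J^{\sss}}\,v_{J^{\sss}}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: construction of $y$.} Define $J_0$ by $J_0-1=J^{\sss}\sqcup(J^c-1)^{\nss}$, so that \ref{M1} applies to both $(J_0,J)$ and $(J_0,J^{\sss})$. Put $T=(J_0\cap J)^{\nss}$ and $v'=\un Y^{-\un e^T}v_{J_0}$. Since $tv_{J_0}=\prod_{j+1\in T}Y_j^p\cdot tv'$, the two relations take the form
\[
\un Y^{\un m}tv'=\mu_{J_0,J}v_J,\qquad \un Y^{\un m'}tv'=\mu_{J_0,J^{\sss}}v_{J^{\sss}},
\]
with $12\leq m_j\leq p-1$. We claim that $m'_j\geq m_j-1$ for all $j$. If $j+1\in T$ or $j+1\notin J_0\Delta J^{\sss}$, then $m'_j\geq p-1$. Otherwise $j+1\notin J^{\nss}$, so $m_j=s^J_j$ and $m'_j=s^{J^{\sss}}_j$, and these differ by at most $1$ by \eqref{eq:table}. This proves the claim. Hence $y=\un Y^{\un m-\un2}tv'$ and $\un k=\un m'-\un m+\un2$ satisfy the required equations.

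The vector $y$ lies in $Z=\langle K_0tv'\rangle$, which contains $v_J$. It remains to show that $y$ vanishes in $Z/\langle K_0v_J\rangle$.

\medskip\noindent
\textbf{Step 2: the constituents of $Z$.} We show that $Z$ is multiplicity free, and that each constituent $\sigma_{\un b}$ satisfies $|b_j-a^J_j|\leq1$ for all $j$.

The $I$-representation $\langle Iv'\rangle$ has constituents $\chi_{J_0}\alpha^{-\un e^U}$ for $U\subseteq T$. Since $t=\smat{0&1\\1&0}\smat{0&1\\p&0}$, the representation $Z$ is a quotient of $V=\Ind_I^{K_0}(\langle Iv'\rangle^s)$. The latter has a filtration with graded pieces $V_U=\Ind_I^{K_0}((\chi_{J_0}\alpha^{-\un e^U})^s)$.

Put $\tau_{\un c}=F(\mathfrak t_{\lambda_{J_0}}(-\un c))$. We recall the structure of a principal series from \cite[Thm.~2.4]{BP12}, in the coordinates of \cite[Lemmas~2.1 and 3.2(i)]{Wang2}. The constituents of $V_U$ are the $\tau_{\un c}$ with $\un c-2\un e^U\in\{0,1\}^f$. For $j\notin U$, those with $c_j=0$ form a subrepresentation. Finally, $\tau_{\un c}=\sigma_{\un b}$ with
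\begin{equation}\label{eq:origin}
b_j=(-1)^{\delta_{j+1\in J_0}}(\delta_{j\in J_0}-c_j)+2\delta_{j\in(J_0\cap(J_0-1))^{\sss}}.
\end{equation}
In particular $V$ is multiplicity free.

Fix $j\in T$. The pieces $V_U$ with $j\notin U$ make up the subrepresentation $V'=\Ind_I^{K_0}(\langle IY_jv'\rangle^s)$, whose constituents have $c_j\in\{0,1\}$. Suppose that $V'$ has a non-split subquotient of length two whose cosocle has $c_j=0$ and whose socle has $c_j=1$. By \ref{T1} the other coordinates agree, so both weights lie in one $V_U$. This is impossible, since $V_U$ has a subrepresentation containing the first weight and not the second. In a multiplicity free representation, every constituent of the subrepresentation with cosocle $\tau$ is reached from $\tau$ by a descending chain of non-split subquotients of length two. Hence the $\tau_{\un c}$ with $c_j=0$ are the constituents of a subrepresentation of $V'$. By \eqref{eq:origin} they have $b_j=\pm1$. As $j\notin\Jr$, none of them lies in $W(\rhobar)$, so this subrepresentation maps to zero in $\pi$.

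Thus the constituents of $Z$ have $c_j\in\{1,2,3\}$ for $j\in T$ and $c_j\in\{0,1\}$ for $j\notin T$. One of them is $\sigma_J$, the cosocle of $\langle K_0v_J\rangle$. For $j\in T$ the integer $a^J_j$ is odd, so $\sigma_J$ has $c_j=2$ by \eqref{eq:origin}. The assertion follows.

\medskip\noindent
\textbf{Step 3: conclusion.} Let $\tau$ be a constituent of $Z/\langle K_0v_J\rangle$. By Step 2, $\tau$ and $\sigma_J$ are distinct and their labels lie in a common cube $C$. By \ref{T2}, they can share an $H$-character only if $\theta_C=\Ind_I^{K_0}[\chi]$ and the character is $\chi$ or $\chi^s$. The four occurrences of these two characters in $\Ind_I^{K_0}\chi$ are the highest and lowest weights of its socle and cosocle. The character $\chi_J\alpha^{-\un2}$ of $y$ occurs in $\sigma_J$ and is neither its highest nor its lowest weight. So it does not occur in $\tau$. Hence $y\in\langle K_0v_J\rangle$.
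\end{proof}

\section{Whittaker functionals}\label{sec:wh}

This section attaches an element of $\FF^\times$ to suitable vectors in the reduction of a tame type. The point is Lemma \ref{lem:wh}: the operators $Y_j$ do not change this element.

Let $\zeta$ be a primitive $p$-th root of unity, $\cO=W[\zeta]$ and $E=\cO[1/p]$. Put $\psi(a)=\zeta^{\mathrm{Tr}_{\Fq/\FF_p}(a)}$ and
\[
\varpi=\sum_{a\in\Fq^\times}[a]^{-1}\psi(a).
\]
Modulo $(\zeta-1)^2$ we have $\varpi\equiv(\zeta-1)\sum_aa^{-1}\mathrm{Tr}(a)=1-\zeta$, so $\varpi$ is a uniformizer of $\cO$. The \emph{leading term} is the homomorphism $\ell:E^\times\to\FF^\times$ which is reduction on $\cO^\times$ and sends $\varpi$ to $1$. From $p=\prod_{i=1}^{p-1}(1-\zeta^i)$ we get
\begin{equation}\label{eq:lp}
\ell(p)=(p-1)!=-1.
\end{equation}

Call a vector \emph{generic} if it is killed by $\Sigma=\sum_{a\in\Fq}n(a)$. Lift $Y_j$ to $\wt Y_j=\sum_{a\neq0}[a]^{-p^j}n(a)$. In $W[\GL_2(\Fq)]$ we have $\Sigma\wt Y_j=0$, so the image of $\wt Y_j$ consists of generic vectors.

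Let $\theta=E\otimes\theta_C$ for a cube $C$. Each nontrivial character of the upper unipotent subgroup of $\GL_2(\Fq)$ occurs exactly once in $\theta$. Hence there is a nonzero linear form $\cW:\theta\to E$, unique up to scalar, with $\cW(n(a)x)=\psi(a)\cW(x)$. Since $\psi(a^p)=\psi(a)$, we have
\begin{equation}\label{eq:WY}
\cW(\wt Y_jx)=\varpi\,\cW(x)\qquad\text{for all }j\in\cJ,\ x\in\theta.
\end{equation}
The generic vectors form the sum of the $q-1$ nontrivial unipotent eigenlines, and $H$ permutes these lines transitively. So $\cW$ does not vanish on any nonzero generic $H$-eigenvector, and two such vectors with the same character are proportional.

Now let $\Lambda\subseteq\theta$ be a $K_0$-stable $\cO$-lattice, and let $\Lambda\to V$ be an $\cO[K_0]$-linear map to a representation over $\FF$. A \emph{generic lift} of a nonzero $v\in V$ is a generic $H$-eigenvector $\wt v\in\Lambda$ with image $v$. Two generic lifts of $v$ have the same character, so they are proportional, and their ratio lies in $1+\varpi\cO$ because $v\neq0$. When $v$ has a generic lift, we may therefore define
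\[
\wh(v)=\ell(\cW(\wt v))\in\FF^\times.
\]
Clearly $\wh(cv)=c\wh(v)$ for $c\in\FF^\times$.

\begin{lemma}\label{lem:wh}
Let $\wt y\in\Lambda$ be an $H$-eigenvector with image $y\in V$. If $\un k\neq\un0$ and $\un Y^{\un k}y\neq0$, then $\un Y^{\un k}y$ has a generic lift and
\[
\wh(\un Y^{\un k}y)=\ell(\cW(\wt y)).
\]
In particular this value does not depend on $\un k$.
\end{lemma}

\begin{proof}
The vector $\prod_j\wt Y_j^{k_j}\cdot\wt y$ is a generic lift. Apply \eqref{eq:WY} and $\ell(\varpi)=1$.
\end{proof}

As $|H|$ is prime to $p$, the lemma applies to every $H$-eigenvector $y$ in the image of $\Lambda$.

\section{Kisin modules and patching}\label{sec:kisin}

This section chooses one characteristic zero point for each relevant type, in such a way that the points are compatible to first order. The main result is Proposition \ref{prop:points}.

\subsection{Kisin modules}

Let $d_j\in\FF$ $(j\in\cJ)$ be the extension parameters of $\rhobar$ in \cite[(44)]{Wang3}. By \cite[Lemma~5.1]{Wang3}, the Fontaine--Laffaille module of $\rhobar$ has bases $e_0^{(j)},e_1^{(j)}$, in filtration degrees $r_j+1$ and $0$, with
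\[
\varphi_{r_j+1}(e_0^{(j)})=\beta^{-1}\big(e_0^{(j-1)}-d_je_1^{(j-1)}\big),\qquad\varphi(e_1^{(j)})=\beta e_1^{(j-1)}.
\]
One has $d_j=0$ exactly when $j\in\Jr$ (\cite[(18)]{Bre14}). We set
\[
d_J=\prod_{j\in J^{\nss}}d_j\in\FF^\times,\qquad\epsilon_J=(-1)^{|(J\cap(J-1))^{\nss}|}.
\]
Let $K_\infty/K$ be generated by a compatible system of $p$-power roots of $-p$, and put
\[
\Phi_j(x,x')=\pmat{\beta^{-1}&0\\0&\beta}\pmat{\vv^{r_j+1}&-x'\vv^{-1}\\x\vv^{r_j+1}&1}.
\]
As in \cite[Prop.~3.3]{DL21}, the restriction $\rhobar|_{G_{K_\infty}}$ corresponds under Fontaine's anti-equivalence to the \'etale $\varphi$-module over $\FF\otimes_{\FF_p}\Fq(\!(\vv)\!)$ whose $(f-1-j)$-th matrix is $\Phi_j(-\beta^{-2}d_j,0)$. We fix this identification.

Call a cube $C$ \emph{admissible} if it contains some $\un e^L$. Equivalently, each $C_j$ is $\{-1,0\}$, $\{0,1\}$ or $\{1,2\}$, the last being allowed only for $j\in\Jr$. In the notation of \cite[\S2.3]{DL21}, we then have $\theta_C=R_w(\lambda)$ with inertial type $\tau_C=\tau(w,\lambda)$, where $w\in(S_2)^f$ and $\lambda$ are as follows.
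\begin{equation}\label{eq:shapes}
\begin{array}{c|ccc}
C_j&\{-1,0\}&\{0,1\}&\{1,2\}\\\hline
w_j&1&(1\,2)&1\\
\lambda_j&(r_j,0)&(r_j+1,-1)&(r_j+1,-1)\\
\text{relation}&x'_j=0&x_jx'_j=p&x_j=0\\[2pt]
A_j&\pmat{\vv+p&0\\x_j\vv&1}&\pmat{-x'_j&1\\\vv&x_j}&\pmat{1&-x'_j\\0&\vv+p}
\end{array}
\end{equation}
Let $R$ be a reduced, $p$-torsion free, complete local noetherian $W$-algebra with residue field $\FF$. A \emph{$C$-datum} over $R$ is a family $(x_j,x'_j)_{j\in\cJ}$ in $R$ which lifts $(-\beta^{-2}d_j,0)_{j\in\cJ}$ and satisfies the relations in \eqref{eq:shapes}. It defines a Kisin module of type $\tau_C$ whose $(f-1-j)$-th matrix is $\mathrm{diag}([\beta]^{-1},[\beta])A_j$. By \cite[\S3.5]{DL21} (see also \cite[\S3.2]{Le19}), this Kisin module gives a deformation $\rho_C(x,x')$ of $\rhobar$ to $R$. Any framing of it is an $R$-point of the potentially Barsotti--Tate quotient $R_{\rhobar}^{\tau_C}$ of the framed deformation ring $R_{\rhobar}$.

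\begin{lemma}\label{lem:congruence}
Suppose that a $C$-datum over $R$ and a $C'$-datum over $R'$ have the same image under local homomorphisms to a complete local noetherian $\FF$-algebra $\overline R$ with residue field $\FF$. Then the two deformations of $\rhobar$ become isomorphic over $\overline R$.
\end{lemma}

\begin{proof}
By \cite[Prop.~3.2.1]{LLHLM20}, the \'etale $\varphi$-module of $\rho_C(x,x')$ has matrices
\[
\mathrm{diag}([\beta]^{-1},[\beta])\,A_j\,w_j^{-1}\,\vv^{\lambda_j},
\]
where $w_j$ is viewed as a permutation matrix and $\vv^{(a,b)}=\mathrm{diag}(\vv^a,\vv^b)$. In all three columns of \eqref{eq:shapes}, this is $\Phi_j(x_j,x'_j)$ modulo $p$. So the two deformations agree over $\overline R$ on $G_{K_\infty}$. By genericity, no constituent of $\mathrm{ad}\,\rhobar$ is cyclotomic on inertia. Hence restriction to $G_{K_\infty}$ is injective on first-order lifts of $\rhobar$ (\cite[Prop.~3.12]{LLHLM18}). By induction on small extensions and passage to the limit, it is injective on all lifts.
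\end{proof}

\subsection{The patched module}

Let $M_\infty$ be the patched module of \cite[\S6.2]{DL21}, with unramified coefficients $W$ as in \cite[\S6.5]{EGS15}. It carries commuting actions of $\GL_2(K)$ and of a power series ring $R_\infty$ over $R_{\rhobar}$, and $\Hom^{\mathrm{cont}}_{R_\infty}(M_\infty,\FF)=\pi$. The associated patching functor $V\mapsto M_\infty(V)$ is covariant and exact. If $C$ is admissible and $\Theta\subseteq\theta_C$ is a lattice, then $M_\infty(\Theta)$ is maximal Cohen--Macaulay over
\[
R_C=R_\infty\otimes_{R_{\rhobar}}R^{\tau_C}_{\rhobar}
\]
(\cite[\S4.2]{DL21}), and $R_C$ is a domain (\cite[Thm.~7.2.1]{EGS15}).

A \emph{point of type $C$} is a local $W$-algebra homomorphism $z:R_\infty\to\cO$ that factors through $R_C$. It gives a torsion free, $\varpi$-adically separated $\cO[\GL_2(K)]$-module $\Pi_z=\Hom^{\mathrm{cont}}_{R_\infty}(M_\infty,\cO)$, with $\Pi_z/\varpi\hookrightarrow\pi$. For a smooth $K_0$-representation $V$ of finite type over $W$ we have
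\begin{equation}\label{eq:adj}
\Hom_{K_0}(V,\Pi_z)=\Hom_{R_\infty}(M_\infty(V),\cO),\qquad
\Hom_{K_0}(V,\pi)=\Hom_{R_\infty}(M_\infty(V),\FF).
\end{equation}
In particular $M_\infty(\sigma)=0$ for every Serre weight $\sigma\notin W(\rhobar)$.

Let $P_L$ be the projective cover of $\sigma_L$ over $W[\GL_2(\Fq)]$. Since $\sigma_L$ occurs once in $\pi^{K_1}$, the module $M_\infty(P_L)$ is cyclic by \eqref{eq:adj}. Fix a generator $m_L$, and let $\overline\iota_L:P_L\twoheadrightarrow\sigma_L\subseteq\pi$ correspond to $m_L\mapsto1$. If $\un e^L\in C$, then the lattice $\Theta\subseteq\theta_C$ with cosocle $\sigma_L$ is a quotient of $P_L$. So $M_\infty(\Theta)$ is nonzero, cyclic and maximal Cohen--Macaulay over a domain. It is therefore free of rank one over $R_C$, generated by the image of $m_L$.

Let $z$ be a point of type $C$. By the previous paragraph and \eqref{eq:adj}, $E\otimes\theta_C$ occurs exactly once in $\Pi_z[1/p]$. Its intersection $\Lambda_z$ with $\Pi_z$ is a lattice, and $\Lambda_z/\varpi\hookrightarrow\pi$. For $\un e^L\in C$, the linear form $m_L\mapsto1$ defines a map $\iota_L:P_L\to\Lambda_z$ which lifts $\overline\iota_L$ and factors through $\Theta$.

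We also quote the formula for the operator $U_p=\Sigma t$ from \cite[Lemma~3.13, Prop.~3.22, \S4.2]{DL21}.
\begin{enumerate}[label=(U)]
\item\label{U} Let $C,w,\lambda$ be as in \eqref{eq:shapes}. Suppose that $s\in(S_2)^f$ satisfies $w_j=s_js_{j-1}$ for all $j$, and let $\chi$ be the character of $I$ of weight $s^{-1}(\lambda)$. Then $\theta_C\cong\Ind_I^{K_0}[\chi]$. If $z$ is a point with underlying deformation $\rho_C(x,x')$, then $U_p$ acts on the $[\chi]$-eigenspace of $I$ in $\Pi_z$ by $q/\kappa$. Here $\kappa$ is the product over $j$ of the constant terms of the diagonal entries of $\mathrm{diag}([\beta]^{-1},[\beta])A_j$ in position $s_{j-1}(1)$.
\end{enumerate}

\subsection{A compatible system of points}\label{sec:points}

An \emph{edge} is a pair $(L,j)$ with $j\in\Jr\setminus L$. We write $L'=L\sqcup\{j\}$. For each edge we make the following choices, which involve no type. First take a non-split extension
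\[
0\to\sigma_L\to\cE\to\sigma_{L'}\to0
\]
and a lift $\mathrm{pr}:P_{L'}\to\cE$ of $\overline\iota_{L'}$, which is necessarily surjective. Then take $g:P_L\to P_{L'}$ with $\mathrm{pr}\circ g=\overline\iota_L$. Finally take $h_{L,j}\in R_\infty$ with
\[
M_\infty(g)(m_L)=h_{L,j}\,m_{L'}.
\]
If $C$ contains $\un e^L$ and $\un e^{L'}$, then $\mathrm{pr}$ factors through the quotient of $P_{L'}$ which is a lattice in $\theta_C$. This follows from \ref{T3}, since $\Hom_{K_0}(P_{L'},\cE)$ is a line.

Let $C^0=\{0,1\}^f$ be the central cube, and let
\[
S=W[\![X_j,X'_j:j\in\Jr]\!]/(X_jX'_j-p:j\in\Jr).
\]
Consider the $C^0$-datum over $S$ given by $(X_j,X'_j)$ for $j\in\Jr$, and by $x_j=-[\beta^{-2}d_j]$ and $x'_j=p/x_j$ for $j\notin\Jr$. Frame the associated deformation, and send the power series variables of $R_\infty$ to $0$. This gives a homomorphism $\phi:R_\infty\to R_{C^0}\to S$.

\begin{lemma}\label{lem:gauge}
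For every edge $(L,j)$ we have $\phi(h_{L,j})\in S^\times X_j$.
\end{lemma}

\begin{proof}
Write $h=h_{L,j}$. Let $\Theta'\subseteq\theta_{C^0}$ be a lattice which is a quotient of $P_{L'}$, and let $\Theta\subseteq\Theta'$ be the image of $g$. Since $\Theta$ has nonzero image in $\cE$, it is not contained in $p\Theta'$, and \ref{T3} applies. The patching functor turns $p\Theta'\subseteq\Theta\subseteq\Theta'$ into $pR_{C^0}\subseteq hR_{C^0}\subseteq R_{C^0}$. So $p=hh'$ in $R_{C^0}$ for some $h'\in R_\infty$. By exactness and \ref{T3}, for $\un b\in C^0$ the module $M_\infty(\sigma_{\un b})$ is killed by $h$ if $b_j=1$, and by $h'$ if $b_j=0$.

Let $C$ be obtained from $C^0$ by replacing its $j$-th factor with $\{1,2\}$. As $M_\infty(\sigma_{\un b})=0$ when $b_j=2$, the element $h$ kills $M_\infty(\sigma_{\un b})$ for all $\un b\in C$. These modules are the graded pieces of a filtration of $R_C/p$, so $h$ is nilpotent in $R_C/p$.

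Define $S'$ like $S$, but with the relation $X_j=0$ in place of $X_jX'_j=p$. The formulas defining our $C^0$-datum give a $C$-datum over $S'$, and the two data agree in $S'/p=S/X_j$. By Lemma \ref{lem:congruence}, the reduction of $\phi$ modulo $X_j$ factors through $R_C/p$. Since $S/X_j$ is reduced, $X_j$ divides $\phi(h)$.

The same argument with $\{-1,0\}$ in place of $\{1,2\}$ shows that $X'_j$ divides $\phi(h')$. As $\phi(h)\phi(h')=p=X_jX'_j$ and $S$ is $p$-torsion free, both quotients are units.
\end{proof}

\begin{proposition}\label{prop:points}
One can choose a point $z_C$ of type $C$ for every admissible cube $C$ so that the following hold.
\begin{enumerate}
\item For each edge $(L,j)$, the elements $z_C(h_{L,j})$ with $C_j=\{0,1\}$ are nonzero and all have the same leading term.
\item For $J\subseteq\cJ$ we have $\theta_{C(J)}\cong\Ind_I^{K_0}[\chi_J]$. The operator $U_p$ acts on the $[\chi_J]$-eigenspace of $I$ in $\Pi_{z_{C(J)}}$ by $q/\kappa_J$, where $0\neq\kappa_J\in\varpi\cO$ and
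\[
\ell(\kappa_J)=(-1)^f\,\epsilon_J\,\beta^{|J|-|J^c|}\,d_J/d_{J-1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Define a $C$-datum over $\cO$ by
\[
x_j=\begin{cases}-[\beta^{-2}]\varpi&\text{if }j\in\Jr\text{ and }C_j=\{0,1\},\\-[\beta^{-2}d_j]&\text{otherwise,}\end{cases}
\qquad
x'_j=\begin{cases}p/x_j&\text{if }C_j=\{0,1\},\\0&\text{otherwise.}\end{cases}
\]
Since $p\geq5$, every $x'_j$ lies in $\varpi^2\cO$. So modulo $\varpi^2$ this datum is the image of the central one under the map $\eta_C:S\to\cO/\varpi^2$ given by $X_j\mapsto x_j$ and $X'_j\mapsto0$. By Lemma \ref{lem:congruence}, we can frame $\rho_C(x,x')$ and extend it to a point $z_C$ with $z_C\equiv\eta_C\circ\phi\pmod{\varpi^2}$.

(i) By Lemma \ref{lem:gauge}, $\phi(h_{L,j})=uX_j$ for a unit $u\in S$, with residue $\overline u\in\FF^\times$. If $C_j=\{0,1\}$, then $z_C(h_{L,j})\equiv-[\overline u\beta^{-2}]\varpi\pmod{\varpi^2}$, which does not depend on $C$.

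(ii) Apply \ref{U} to $C(J)$, taking $s_j\neq1$ exactly when $j+1\in J$ (compare \cite[Lemma~4.1]{Wang4}). By \eqref{eq:table} and \eqref{eq:shapes} we have $w_j=s_js_{j-1}$ and
\[
\lambda_{J,j}-s_j^{-1}(\lambda_j)=(p\delta_{j+1\in J}-\delta_{j\in J},\,0).
\]
Since $q-1$ divides $\sum_jp^j(p\delta_{j+1\in J}-\delta_{j\in J})$, the character in \ref{U} is $\chi_J$. The relevant diagonal entry is the first if $j\notin J$ and the second if $j\in J$. So $\kappa_J$ is $[\beta]^{|J|-|J^c|}$ times a product of $f$ factors, which in rows $1$ to $5$ of \eqref{eq:table} are
\[
p,\qquad x_j,\qquad-p/x_j,\qquad p,\qquad1.
\]
If $J\neq\cJ$, then row $1$ or row $3$ occurs. If $J=\cJ$, then row $4$ occurs because $\Jr\neq\emptyset$. Hence $\kappa_J\in\varpi\cO$.

By \eqref{eq:lp} the five leading terms are $-1,\ \ell(x_j),\ \ell(x_j)^{-1},\ -1,\ 1$. Rows $2$ and $3$ correspond to $J\setminus(J-1)$ and $(J-1)\setminus J$, so they occur equally often. The factors $-\beta^{-2}$ in the $\ell(x_j)$ therefore cancel, and these two rows contribute $d_J/d_{J-1}$. For the same reason, the number of indices in rows $1$ and $4$ is congruent modulo $2$ to $f$ minus the number in row $5$. This gives the sign $(-1)^f\epsilon_J$.
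\end{proof}

\section{Computation of the constants}\label{sec:constants}

This section normalizes the vectors $v_J$ and determines all the $\mu_{J,J'}$. The result is Theorem \ref{thm:mu}.

For each admissible cube $C$, choose a Whittaker functional $\cW_C$ on $\Lambda_{z_C}[1/p]$. Let $\wh_C$ be the function attached in \S\ref{sec:wh} to $\cW_C$ and the map $\Lambda_{z_C}\to\pi$.

Each $v_L$ has a generic lift $\wt v_L\in P_L$, obtained by applying $\prod_j\wt Y_j^{s^L_j}$ to an $H$-eigenvector that lifts a suitable lowest weight vector of $\sigma_L$. If $\un e^L\in C$, then $\iota_L(\wt v_L)$ is a generic lift of $v_L$ in $\Lambda_{z_C}$. So $\wh_C(v_L)$ is defined.

\begin{proposition}\label{prop:edge}
Let $(L,j)$ be an edge. The ratio $\wh_C(v_{L'})/\wh_C(v_L)$ is the same for all cubes $C$ containing $\un e^L$ and $\un e^{L'}$.
\end{proposition}

\begin{proof}
We use the choices of \S\ref{sec:points}. Let $y\in\cE$ be an $H$-eigenvector that lifts a lowest weight vector of $\sigma_{L'}$. The vectors $\un Y^{\un k}y$ with $0\leq k_i\leq p-1$ span $\langle Iy\rangle$, which surjects onto $\sigma_{L'}$. Since $[K_0:I]$ is prime to $p$, the extension $\cE$ does not split over $I$. So $\langle Iy\rangle$ meets $\sigma_L$, and hence contains $v_L$. As $v_L$ maps to $0$ in $\sigma_{L'}$, it is a combination of the $\un Y^{\un k}y$ with $\un k\neq\un0$, and these have distinct $H$-characters. After rescaling $y$ we thus have
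\[
\un Y^{\un k}y=v_L,\qquad\un Y^{\un s^{L'}}y\longmapsto c\,v_{L'}\in\sigma_{L'}
\]
for some $\un k\neq\un0$ and $c\in\FF^\times$. No type has been used so far.

Now let $C$ contain $\un e^L$ and $\un e^{L'}$, and let $\Lambda'\subseteq\Lambda_{z_C}$ be the $\cO$-span of the image of $\iota_{L'}$. The map $\mathrm{pr}$ induces a surjection $\Lambda'\to\cE$. Let $\wh'$ be the function attached to this surjection and to $\cW_C$. A generic lift of $\un Y^{\un s^{L'}}y$ in $\Lambda'$ is also a generic lift of $c\,v_{L'}\in\pi$ in $\Lambda_{z_C}$. Hence
\[
\wh'(\un Y^{\un s^{L'}}y)=c\wh_C(v_{L'}).
\]
By \eqref{eq:adj} and the definition of $h_{L,j}$, we have $\iota_{L'}\circ g=z_C(h_{L,j})\,\iota_L$. The vector $\iota_{L'}(g(\wt v_L))\in\Lambda'$ is a generic lift of $v_L\in\cE$. Hence
\[
\wh'(\un Y^{\un k}y)=\ell\big(z_C(h_{L,j})\big)\wh_C(v_L).
\]
The two left-hand sides are equal by Lemma \ref{lem:wh}. So the ratio in question is $c^{-1}\ell(z_C(h_{L,j}))$, which does not depend on $C$ by Proposition \ref{prop:points}(i).
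\end{proof}

\begin{proposition}\label{prop:depletion}
Let $J\subseteq\cJ$ and $C=C(J)$. Then $v_J$ has a generic lift in $\Lambda_{z_C}$, and
\[
\wh_C(v_J)=-\ell(\kappa_J)\,\mu_{J,(J-1)^{\sss}}\,\wh_C(v_{(J-1)^{\sss}}).
\]
\end{proposition}

\begin{proof}
We have $\theta_C\cong\Ind_I^{K_0}[\chi_J]$ and $\Lambda_{z_C}/\varpi\hookrightarrow\pi$, and $\chi_J$ occurs once in $\pi^{I_1}$. So $v_J$ lifts to an $I$-eigenvector $\wt v\in\Lambda_{z_C}$ of character $[\chi_J]$. The vector $\smat{0&1\\p&0}\wt v\in\Pi_{z_C}$ has $I$-character $[\chi_J^s]$, so it generates the same type and lies in $\Lambda_{z_C}$. Hence $t\wt v\in\Lambda_{z_C}$ as well. Now
\[
\Sigma(\wt v-\kappa_Jt\wt v)=q\wt v-\kappa_JU_p\wt v=0.
\]
As $t$ commutes with $H$ and $\kappa_J\in\varpi\cO$, the vector $\wt v-\kappa_Jt\wt v$ is a generic lift of $v_J$. Moreover $\cW_C(\wt v)=0$, because $\wt v$ is fixed by the $n(a)$. Therefore
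\[
\wh_C(v_J)=-\ell(\kappa_J)\,\ell(\cW_C(t\wt v)).
\]
By \ref{M1}, $\un Y^{\un k}tv_J=\mu_{J,(J-1)^{\sss}}v_{(J-1)^{\sss}}$ for some $\un k\neq\un0$. We conclude by Lemma \ref{lem:wh} with $\wt y=t\wt v$.
\end{proof}

\begin{theorem}\label{thm:mu}
Suppose that $\Jr\neq\emptyset$. The vectors $v_J$ can be chosen so that, whenever $(J-1)^{\sss}=(J')^{\sss}$,
\[
\mu_{J,J'}=-\ell(\kappa_J)^{-1}=(-1)^{f-1}\,\epsilon_J\,\beta^{|J^c|-|J|}\,d_{J-1}/d_J.
\]
\end{theorem}

\begin{proof}
The central cube $C^0$ contains every $\un e^L$, so we can scale the $v_L$ to get $\wh_{C^0}(v_L)=1$ for all $L\subseteq\Jr$. For any admissible $C$, the set $\{L:\un e^L\in C\}$ is connected by edges. By Proposition \ref{prop:edge}, $\wh_C(v_L)$ is constant on this set, and we scale $\cW_C$ so that the constant is $1$. Finally, for $J\not\subseteq\Jr$ we scale $v_J$ so that $\wh_{C(J)}(v_J)=1$. By \eqref{eq:incube}, for every $J\subseteq\cJ$ we now have
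\[
\wh_{C(J)}(v_J)=\wh_{C(J)}(v_{J^{\sss}})=\wh_{C(J)}(v_{(J-1)^{\sss}})=1.
\]
Proposition \ref{prop:depletion} then gives $\mu_{J,(J-1)^{\sss}}=-\ell(\kappa_J)^{-1}$.

Let $J_0$ and $y$ be attached to $J$ by Proposition \ref{prop:ancestor}. The image of $\Lambda_{z_{C(J)}}$ in $\pi$ contains $v_J$, and hence contains $y$. By Lemma \ref{lem:wh},
\[
\mu_{J_0,J}=\wh_{C(J)}(\un Y^{\un2}y)=\wh_{C(J)}(\un Y^{\un k}y)=\mu_{J_0,J^{\sss}}.
\]
Since $J$ is arbitrary, all the ratios in \ref{M2} equal $1$. Thus $\mu_{J,J'}=\mu_{J,(J-1)^{\sss}}$, which proves the first equality. The second is Proposition \ref{prop:points}(ii).
\end{proof}

\section{The main result}\label{sec:main}

It remains to insert Theorem \ref{thm:mu} into the known descriptions of the two modules.

Identify $\FF[\![\OK]\!]$ with $\FF[\![Y_0,\ldots,Y_{f-1}]\!]$ through the upper unipotent subgroup. The ring $A$ is obtained by inverting the $Y_j$ and completing for the filtration induced by the powers of the maximal ideal. We write $F_nA$ for the resulting increasing filtration, in which $Y_j$ has degree $-1$. Multiplication on $\OK$ by $p$ and by units induces the $\FF$-linear actions of $\varphi$ and $\OK^\times$ on $A$.

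Given scalars $\gamma_{J,J'}$, let $M(\gamma)$ be the matrix over $A$, with rows and columns indexed by the subsets of $\cJ$, defined by
\[
M(\gamma)_{J',J}=\begin{cases}\gamma_{J,J'}\prod_{j\notin J-1}\big(Y_j/\varphi(Y_j)\big)^{r_j+1}&\text{if }(J-1)^{\sss}\subseteq J'\subseteq J-1,\\0&\text{otherwise.}\end{cases}
\]
We quote the following two results.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} (\cite[(46)]{Wang3}.) The module $D_A^\otimes(\rhobar)$ has a basis in which $\varphi$ has matrix $M(\nu)$, where
\[
\nu_{J,J'}=\beta^{|J^c|-|J|}\prod_{j\in(J-1)\setminus J'}d_j=\beta^{|J^c|-|J|}\,d_{J-1}/d_{J'}
\]
for $(J-1)^{\sss}\subseteq J'\subseteq J-1$. In this basis, the matrices of the elements of $\OK^\times$ are congruent to the identity modulo $F_{1-p}A$.

\item\label{D2} (\cite[Prop.~C.3, Cor.~C.4]{Wang2}.) Suppose that $\Jr\neq\emptyset$. For any choice of the $v_J$, the twisted dual $\Hom_A(D_A(\pi),A)(1)$ has a basis in which $\varphi$ has matrix $M(\gamma)$, where
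\[
\gamma_{J,J'}=(-1)^{f-1}\epsilon_{J'}\,\mu_{J,J'}.
\]
Its $\OK^\times$-action is the only continuous semilinear action which commutes with $\varphi$ and whose matrices in this basis have all diagonal entries in $1+F_{1-p}A$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Jr=\emptyset$, the theorem is \cite[Thm.~1.1]{Wang3}. Suppose that $\Jr\neq\emptyset$. By the compatibility of $D_A^\otimes$ with duals and twists (see the proof of \cite[Thm.~1.1]{Wang3}), it is enough to find an isomorphism between $\Hom_A(D_A(\pi),A)(1)$ and $D_A^\otimes(\rhobar)$.

Choose the $v_J$ as in Theorem \ref{thm:mu}. For $(J-1)^{\sss}\subseteq J'\subseteq J-1$ we get
\[
\gamma_{J,J'}=\epsilon_J\,\epsilon_{J'}\,\beta^{|J^c|-|J|}\,\frac{d_{J-1}}{d_J}=\frac{\epsilon_{J'}d_{J'}}{\epsilon_Jd_J}\,\nu_{J,J'}.
\]
Hence $M(\gamma)=QM(\nu)Q^{-1}$, where $Q$ is the diagonal matrix with entries $\epsilon_Jd_J\in\FF^\times$. The matrix $Q$ is fixed by $\varphi$ and by $\OK^\times$. So after the change of basis $Q^{-1}$ in \ref{D1}, the Frobenius of $D_A^\otimes(\rhobar)$ has matrix $M(\gamma)$, and the matrices of $\OK^\times$ still have diagonal entries in $1+F_{1-p}A$. By the uniqueness in \ref{D2}, matching the two bases gives an isomorphism of \'etale $(\varphi,\OK^\times)$-modules.
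\end{proof}

\end{document}
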